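\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathcal{R}}
\newcommand{\apart}{\mathrel{\#}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title[How much uncountability?]{How much uncountability\\ do Cantor's first steps require?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\dedicatory{In re mathematica ars proponendi quaestionem\\ pluris facienda est quam solvendi.\\ G.~Cantor, 1867}

\begin{document}

\begin{abstract}
We determine the exact strength of the classical uniqueness theorems for trigonometric series in constructive mathematics without countable choice. A nontrivial series converging to $0$ at every Dedekind real exists if and only if the reals are almost-enumerable. Cantor's Uniqueness Theorem is therefore equivalent to a form of the uncountability of the continuum, and we show that it is not provable in intuitionistic set theory IZF. The theorems of Young and Bary are equivalent to a strictly stronger form. With countable choice, all three are provable without Brouwer's axioms. So is Cantor's lemma on the decay of the coefficients, contrary to a conjecture of Veldman.
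\end{abstract}

\maketitle

\section{Introduction}

In 1870, G.~Cantor proved that a trigonometric series converging to $0$ everywhere has only vanishing coefficients \cite{cantor70}. In 1874, he proved that no sequence exhausts the continuum \cite{cantor74}. Historically, the first theorem led to the second. We shall see that, logically, it presupposes the second.

W.~Veldman \cite{veldman} examined Cantor's early work from the intuitionistic point of view. Using the Fan Theorem, he proved the Uniqueness Theorem, its extension to reducible exceptional sets, and its extension, due to F.~Bernstein and W.~H.~Young, to countable exceptional sets. He derived Cantor's lemma that the coefficients tend to $0$ from the Continuity Principle, and suspected that there is no direct constructive proof. His paper leaves open which assumptions these theorems really need.

To answer this question we give up countable choice as well as the excluded middle, because either of them proves that the continuum is uncountable. Let $\R$ be the set of Dedekind reals, with its apartness relation $\apart$. A real $x$ \emph{avoids} a sequence $(a_j)$ if $x\apart a_j$ for every $j$. The sequence \emph{almost-enumerates} $\R$ if, for every real $x$ and every sequence $(\varepsilon_j)$ of positive reals, there is $j$ with $|x-a_j|<\varepsilon_j$. This notion comes from \cite[Section 8.1]{veldman}, where the $\varepsilon_j$ are powers of $\frac12$. Theorem \ref{T:main} shows that the difference does not affect the existence of such a sequence. There are four ways of saying that the continuum is uncountable.
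\begin{enumerate}[\upshape (U1)]
\item For every sequence of reals, there is a real avoiding it.
\item For every sequence of reals, it is impossible that no real avoids it.
\item No sequence almost-enumerates $\R$.
\item No sequence enumerates $\R$.
\end{enumerate}
Each implies the next. (To pass from (U2) to (U3), take $\varepsilon_j=|x-a_j|$.)

\begin{theorem}\label{T:intro}
Statements {\upshape (i)--(iii)} are provable constructively, without countable choice.
\begin{enumerate}[\upshape (i)]
\item There is a nontrivial trigonometric series converging to $0$ at every real if and only if some sequence almost-enumerates $\R$. Thus Cantor's Uniqueness Theorem is equivalent to {\upshape (U3)}. So is its extension to reducible sets.
\item Young's theorem on countable sets and Bary's theorem on countable unions of closed sets of uniqueness are each equivalent to {\upshape (U2)}.
\item {\upshape (U1)} is equivalent to the positive form of the Uniqueness Theorem: for every nontrivial series with coefficients tending to $0$, there are a point $z$ and $c>0$ such that infinitely many partial sums at $z$ exceed $c$ in absolute value.
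\end{enumerate}
Moreover, none of the three implications between {\upshape (U1)--(U4)} can be reversed in {\upshape IZF}. In particular, {\upshape IZF+(U4)} does not prove Cantor's Uniqueness Theorem, and, over {\upshape IZF}, Cantor's theorem does not imply Young's.
\end{theorem}

Countable choice implies (U1), and it makes the Dedekind reals coincide with the reals of \cite{veldman}. We therefore also obtain the theorems of Cantor, Young and Bary in the mathematics of E.~Bishop \cite{bishop}, with no Fan Theorem. Bary's theorem is not treated in \cite{veldman}. It allows uncountable exceptional sets, such as the union of the rational translates of the ternary set. We also prove Cantor's lemma on the coefficients from (U1), which refutes the conjecture mentioned above.

Besides \cite{veldman}, the closest earlier work is that of A.~Bauer and J.~E.~Hanson \cite{bh}. They built a topos in which (U4) fails, and observed that $[0,1]$ then has open covers of small total length. They started from a sequence found by J.~S.~Miller \cite{miller}, whose connection with dimension theory is explained by T.~Kihara and A.~Pauly \cite{kp}. That connection suggested our model. J.~Arulseelan and Hanson \cite{ah} study pointwise mean value theorems without choice, and derive an approximate mean value theorem from weak choice axioms. The theorem that a function with derivative $0$ is constant occurs among our equivalents of (U3). We claim no priority for its unprovability alone.

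The paper has 11 Sections. Section 2 fixes conventions and puts Riemann's results in a positive form. Section 3 contains our main tool, a substitute for the method of nested intervals. Section 4 reduces Schwarz's argument to a single finite step, and Section 5 builds a series that vanishes near given points. Sections 6 and 7 prove part (i) of Theorem \ref{T:intro}, and Section 8 proves parts (ii) and (iii). Section 9 treats the coefficients. Section 10 gives the models, and Section 11 contains some comments.

\section{Riemann's two results in positive form}

\subsection{Conventions} Sections 2--9 may be read in IZF or in the internal logic of a topos with natural numbers. The only choice principles used are unique choice and finite choice.

We use the following familiar facts. If $u<v$, then $u<x$ or $x<v$. Statements of the form $x\le y$ or $x=y$ may be proved by contradiction. Cauchy sequences converge. If a convergent sum of reals is positive, one of its terms is positive. A uniformly continuous function on a compact interval has an integral, a supremum and an infimum, and the last two are approximately attained at rational points.

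An \emph{interval}, without further qualification, is a set $J=[p,q]$ with $p<q$ rational. Its length is $|J|$.

A \emph{series} $S$ is given by complex numbers $c_n$, $n\in\mathbb Z$, with $c_{-n}=\overline{c_n}$. We write
$$A_0=c_0,\qquad A_n(x)=c_ne^{inx}+c_{-n}e^{-inx}\quad(n>0),\qquad S_m=A_0+\dots+A_m,$$
and $r_n=\sup|A_n|$. The series is \emph{trivial} if all $c_n$ are $0$, and \emph{nontrivial} if some $|c_n|$ is positive. A series that is not nontrivial is trivial. We call $S$ a \emph{pseudofunction} if $c_n\to0$. As in \cite{veldman}, a set \emph{guarantees uniqueness} if every series that converges to $0$ at all its points is trivial. \emph{Cantor's Uniqueness Theorem} says that $\R$ guarantees uniqueness.

\subsection{Riemann's function} Let $G:\R\to\R$ be uniformly continuous on every interval. For $h>0$, put
$$Q_h(x)=\frac{G(x+h)+G(x-h)-2G(x)}{h^2},\qquad D^2G(x)=\lim_{h\to0}Q_h(x),$$
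the latter if the limit exists. For $c>0$, an interval $[y-h,y+h]$ is \emph{$c$-bent} if $|Q_h(y)|>c$.

When a pseudofunction $S$ is under discussion, $G$ is Riemann's function $\frac12c_0x^2-\sum_{n\ne0}n^{-2}c_ne^{inx}$. Then
\begin{equation}\label{E:Q}
Q_h(x)=\sum_{n\ge0}A_n(x)\sigma(nh),\qquad \sigma(u)=\int_{-1}^1(1-|t|)\cos ut\,dt .
\end{equation}
For $u>0$ we have $\sigma(u)=2(1-\cos u)/u^2$. Hence $0\le\sigma(u)\le\min(1,4u^{-2})$ and $|\sigma'(u)|\le\min(\frac13,2u^{-2}+8u^{-3})$. Splitting the half-line at $u=2$, we see that the variation of $\sigma$ on it is at most $3$.

\begin{lemma}\label{L:riemann}
Let $S$ be a pseudofunction and $x$ a real.
\begin{enumerate}[\upshape (i)]
\item For all $c>0$ and $N$, there is $\delta>0$ such that, if $0<h<\delta$ and $|Q_h(x)|>4c$, then $|S_m(x)|>c$ for some $m\ge N$. In particular, if $S$ converges to $0$ at $x$, then $D^2G(x)=0$.
\item $\lim_{h\to0}hQ_h(x)=0$.
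\item If $S$ is nontrivial, then there is a $c$-bent interval for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $w_m=\sigma(mh)-\sigma((m+1)h)$, so that $|w_m|\le h$ and $\sum|w_m|\le3$. As $S_m(x)=O(m)$, summation by parts gives $Q_h(x)=\sum_mS_m(x)w_m$. Take $\delta$ with $\delta\sum_{m<N}|S_m(x)|<c$. If $h<\delta$ and $|Q_h(x)|>4c$, then, for some $M$,
$$\sum_{N\le m<M}|S_m(x)||w_m|>3c\ge c\sum_{N\le m<M}|w_m|.$$
So one of the numbers $(|S_m(x)|-c)|w_m|$ with $m\ge N$ is positive.

(ii) The sums $h\sum_n\sigma(nh)$, for $0<h\le1$, have a common bound $C$. Hence $|hQ_h(x)|\le h\sum_{n\le N}r_n+C\sup_{n>N}r_n$ for every $N$.

(iii) If $|c_n|>0$ and $h$ is a small positive rational, the Fourier coefficient $c_n\sigma(nh)$ of $Q_h$ is apart from $0$. So $Q_h(y)\apart0$ for some rational $y$.
\end{proof}

We also need the device of Riemann and Kronecker. Given $S$ and a real $x_0$, let $S^{x_0}$ be the series $\sum_{n\ge0}A_n(x_0)\cos nt$. Its partial sums are
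\begin{equation}\label{E:kron}
S^{x_0}_m(t)=\tfrac12\bigl(S_m(x_0+t)+S_m(x_0-t)\bigr).
\end{equation}
If $S$ converges at $x_0$, then $S^{x_0}$ is a pseudofunction. If some $A_n(x_0)$ is apart from $0$, it is nontrivial.

\section{Nested intervals without choice}

A \emph{scheme} consists of an interval $I_0$ and a family of reals $t(k,J)$, indexed by natural numbers $k$ and intervals $J$, subject to two conditions. Call $J$ \emph{$k$-good} if $t(k,J)>0$. We require that $I_0$ is $0$-good, and that every $k$-good interval contains a $(k+1)$-good interval of at most half its length.

Conditions of the form $t>0$ include decidable conditions and strict inequalities between reals. They are closed under finite conjunction, by taking minima. They are closed under countable disjunction, by forming $\sum_n2^{-n}\min(1,\max(0,t_n))$. We shall describe schemes by such conditions and leave $t$ implicit.

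Dependent choice would give a point lying in a $k$-good interval for every $k$. We let a single real $x$ make all the choices instead. It can do so unless it comes close to a member of a certain sequence.

\begin{lemma}\label{L:nested}
For every scheme there is a sequence $(a_j)$ of reals with the following property. For every real $x$ and every sequence $(\varepsilon_j)$ of positive reals, there is $z\in I_0$ such that, for every $k$,
$$z\text{ lies in a $k$-good interval,}\quad\text{or}\quad |x-a_j|<\varepsilon_j\text{ for some }j.$$
\end{lemma}

\begin{proof}
Let $(k_j,J_j,m_j)$ list, each infinitely often, all triples consisting of a natural number, an interval and a positive integer. Put $b_j=m_j\,t(k_j,J_j)$, $a_{2j}=b_j$ and $a_{2j+1}=-b_j$.

Let $x$ and $(\varepsilon_j)$ be given, and write $\mathsf N$ for the statement $\exists j[|x-a_j|<\varepsilon_j]$. Put $\xi=|x|$ and $\eta_j=\min(\varepsilon_{2j},\varepsilon_{2j+1})$. Since $\min(|x-b_j|,|x+b_j|)\le|\xi-b_j|$, the inequality $|\xi-b_j|<\eta_j$ implies $\mathsf N$.

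\smallskip
\emph{Weights.} Define
$$p_j^1=\min\Bigl(1,\max\Bigl(0,\frac{2(b_j-\xi)}{\eta_j}\Bigr)\Bigr),\qquad
p_j^0=\min\Bigl(1,\max\Bigl(0,\frac{2(\xi-b_j)}{\eta_j}\Bigr)\Bigr).$$
Then $p_j^0p_j^1=0$ and $p_j^0+p_j^1\le1$. Either $|\xi-b_j|<\eta_j$ or $|\xi-b_j|>\eta_j/2$. Therefore, for each $j$,
\begin{equation}\label{E:alt}
\mathsf N\text{ holds, or one of }p_j^0,p_j^1\text{ is }1\text{ and the other is }0.
\end{equation}
For a binary string $s$ of length $|s|=n$, put $w(s)=\prod_{j<n}p_j^{s(j)}$, and put $v_n=\sum_{|s|=n}w(s)\le1$. If $w(s)>0$, all initial parts of $s$ have positive weight, and all other strings of length at most $|s|$ have weight $0$.

\smallskip
\emph{States.} We give each string $s$ a state $(k(s),I(s))$. The empty string has state $(0,I_0)$. Let $|s|=j$. If
$$k_j=k(s)+1,\qquad J_j\subseteq I(s),\qquad |J_j|\le\tfrac12|I(s)|,$$
then $s1$ has state $(k_j,J_j)$. Otherwise $s1$ has the state of $s$. The string $s0$ always has the state of $s$. This case distinction is decidable.

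Note that $|I(s)|\le2^{-k(s)}|I_0|$. If $w(s)>0$, then $I(s)$ is $k(s)$-good, because $p_j^1>0$ implies $b_j>\xi\ge0$, and thus $t(k_j,J_j)>0$.

We claim that, for all $\delta>0$ and $k$, there is $n$ such that
\begin{equation}\label{E:progress}
v_n<\delta,\quad\text{or some $s$ of length $n$ has $w(s)>0$ and $k(s)\ge k$.}
\end{equation}
We use induction on $k$. For $k=0$, take the empty string. In the inductive step we may assume that we have $s$ with $w(s)>0$ and $k(s)=k$. Find a $(k+1)$-good $J\subseteq I(s)$ of at most half the length. Find $m$ with $m\,t(k+1,J)>\xi$, and $j\ge|s|$ with $(k_j,J_j,m_j)=(k+1,J,m)$. Either $v_{j+1}<\delta$, and we are done, or some $s'$ of length $j+1$ has positive weight. This $s'$ extends $s$, and it ends in $1$ because $p_j^0=0$. On the way from $s$ to $s'$, the state changes either before step $j$ or at step $j$. So $k(s')\ge k+1$.

\smallskip
\emph{The point.} Let $e(s)$ be the left endpoint of $I(s)$, and let $s^-$ be $s$ without its last digit. Define
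$$\ell_n=e(\emptyset)+\sum_{1\le|s|\le n}w(s)\bigl(e(s)-e(s^-)\bigr),\qquad u_n=\ell_n+\sum_{|s|=n}w(s)|I(s)|.$$
Clearly $\ell_n\le\ell_{n+1}$. For $i=0,1$ we have $e(si)-e(s)+|I(si)|\le|I(s)|$, and so
$$u_{n+1}-u_n\le\sum_{|s|=n}\bigl(w(s0)+w(s1)-w(s)\bigr)|I(s)|\le0.$$
For $n$ as in \eqref{E:progress}, $0\le u_n-\ell_n\le\max(\delta,2^{-k})|I_0|$. Hence there is a unique real $z$ with $\ell_n\le z\le u_n$ for all $n$. It lies in $[\ell_0,u_0]=I_0$.

Given $k$, take $n$ as in \eqref{E:progress} with $\delta=1$. By \eqref{E:alt}, either $\mathsf N$ holds or some $s$ of length $n$ has weight $1$. In the second case $v_n=1$, so $k(s)\ge k$. Moreover, the sum defining $\ell_n$ telescopes, and $[\ell_n,u_n]=I(s)$. Some initial part $s'$ of $s$ has $k(s')=k$, and $z$ lies in the $k$-good interval $I(s')$.
\end{proof}

\begin{corollary}\label{C:nested}
If some real avoids the sequence of Lemma \ref{L:nested}, then some $z\in I_0$ lies in a $k$-good interval for every $k$.
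\end{corollary}

\begin{proof}
Take $\varepsilon_j=|x-a_j|$.
\end{proof}

Three earlier ideas enter this argument. Miller showed that one real in general position suffices to obtain a name for a sequence of reals, see \cite{miller} and \cite[Lemma 3.4]{kp}. M.~Frank \cite{frank} replaced choices by interpolation in the approximate intermediate value theorem. Veldman, in the second proof in \cite[Section 9]{veldman}, builds a point by a process that is interrupted when a given real approaches a given sequence.

\section{One step of Schwarz's argument}

Schwarz considers a point where a certain function attains its maximum. For a single step, an approximate maximum is enough.

\begin{lemma}\label{L:step}
Let $G$ be uniformly continuous on every interval, let $I$ be $c$-bent, and let $\delta>0$. Then the interior of $I$ contains a $c$-bent interval $J$ with $|J|<\delta$ such that $\inf_J|Q_h|>c$ for some rational $h\in(0,\delta)$.
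\end{lemma}

\begin{proof}
Write $I=[y_0-h_0,y_0+h_0]$. Replacing $G$ by $-G$ if necessary, find $\gamma>0$ with $Q_{h_0}(y_0)>c+2\gamma$. Let $K(y)$ be $\frac12(c+2\gamma)y^2-G(y)$ plus the affine function that makes $K$ vanish at both ends of $I$. Then
$$K(y+s)+K(y-s)-2K(y)=\bigl(c+2\gamma-Q_s(y)\bigr)s^2 .$$
So $K(y_0)>0$, and $M=\sup_IK$ is positive.

Find a rational $h\in(0,\delta)$ such that $K<M/2$ at the points of $I$ within $2h$ of its ends. Find a positive rational $r<\min(h,\delta/2)$ such that $|Q_h(y)-Q_h(y')|\le\gamma$ whenever $y,y'\in I$ and $|y-y'|\le r$. Finally, find a rational $z\in I$ with
$$K(z)>M-\min(M/2,\gamma r^2/2).$$
Then $z\pm2h\in I$. For $s=h$ and for $s=r$, we have $K(z+s)+K(z-s)-2K(z)<\gamma s^2$, and hence $Q_s(z)>c+\gamma$. So $J=[z-r,z+r]$ is $c$-bent, and $\inf_JQ_h\ge Q_h(z)-\gamma>c$.
\end{proof}

\section{A series that converges to $0$ near given points}

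Put $\rho_j=2^{-j-2}$. The next lemma is a choice-free version of the classical proof that a closed set of positive measure is not a set of uniqueness.

\begin{lemma}\label{L:series}
For every sequence $(a_j)$ of reals there are a nontrivial series $S$ with $c_k=O(\log|k|/|k|)$ and a nondecreasing Lipschitz function $F$ with $F(0)<F(7)$ that have the following property. If $|x-a_j|<\rho_j$ for some $j$, then $S$ converges to $0$ at $x$, and $F$ is constant near $x$.
\end{lemma}

\begin{proof}
Let $d(x)$ be the distance from $x$ to $2\pi\mathbb Z$. Put
$$g_j(x)=\min\bigl(1,\max(0,\rho_j^{-1}d(x-a_j)-2)\bigr),\qquad f_n=g_0g_1\cdots g_n .$$
Integrating over a period, we have $\int(1-g_j)=5\rho_j$. Hence $\int f_n\ge2\pi-\frac52>3$, and $\int|f_{n'}-f_n|\le5\rho_n$ for $n'\ge n$. We may therefore define
$$c_k=\lim_n\widehat{f_n}(k),\qquad F(x)=\lim_n\int_0^xf_n .$$
Then $c_0>0$, the function $F$ is nondecreasing and Lipschitz, and $F(7)\ge3>F(0)$.

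Each $g_j$ satisfies $\int|g_j(x+s)-g_j(x)|\,dx\le2|s|$. So $f_n$ satisfies the same inequality with $2(n+1)|s|$ on the right. Taking $s=\pi/k$, we obtain
$$|c_k|\le\frac{n+1}{2|k|}+2^{-n}\qquad(k\ne0,\ n\in\mathbb N).$$
With $n$ near $\log_2|k|$, this is the stated estimate.

Now let $|x-a_j|<\rho_j$. For $n\ge j$, the function $f_n$ vanishes on $[x-\rho_j,x+\rho_j]$, so $F$ is constant there. The $m$-th Fourier partial sum of $f_n$ at $x$ is
$$P_{m,n}=\frac1{2\pi}\int_{\rho_j\le|t|\le\pi}\frac{f_n(x+t)}{\sin(t/2)}\,\sin\bigl((m+\tfrac12)t\bigr)\,dt .$$
On the domain of integration $|\sin(t/2)|\ge\rho_j/\pi$. As $S_m(x)=\lim_nP_{m,n}$, it follows that
$$|S_m(x)-P_{m,n}|\le\frac{5\rho_n}{2\rho_j}\qquad\text{for all $m$ and all $n\ge j$.}$$
For fixed $n$, the function $f_n(x+t)/\sin(t/2)$ is Lipschitz on both parts of the domain. Shifting $t$ by $\pi/(m+\frac12)$ shows that $P_{m,n}=O(1/m)$. So $S_m(x)\to0$.
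\end{proof}

\section{Cantor's Uniqueness Theorem is equivalent to (U3)}

\begin{theorem}\label{T:main}
The following statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item Some sequence almost-enumerates $\R$.
\item There is a sequence $(a_j)$ such that every real $x$ satisfies $|x-a_j|<2^{-j-2}$ for some $j$.
\item Some nontrivial series converges to $0$ at every real.
\item There are a function $G$, uniformly continuous on every interval, a number $c>0$ and a $c$-bent interval $I_0$, such that $D^2G(x)=0$ for all $x\in I_0$.
\item There is a function $f:\R\to\R$ with $f'(x)=0$ at every real $x$, and with $f(p)\apart f(q)$ for some rationals $p<q$.
\end{enumerate}
If they hold, the series in {\upshape (iii)} may be taken with $c_k=O(\log|k|/|k|)$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By Lemma \ref{L:series}, (ii) implies (v), and also (iii) with the stated estimate.

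\smallskip
(iii) $\Rightarrow$ (iv). Let $S$ be such a series. Find $n$ and $x_0$ with $A_n(x_0)\apart0$. Then $S^{x_0}$ is a nontrivial pseudofunction, and it converges to $0$ everywhere by \eqref{E:kron}. Apply parts (i) and (iii) of Lemma \ref{L:riemann} to it.

\smallskip
(iv) $\Rightarrow$ (i). Call $J$ $0$-good if it is $c$-bent. For $k>0$, call $J$ $k$-good if it is $c$-bent and $\inf_J|Q_h|>c$ for some rational $h\in(0,2^{-k})$. By Lemma \ref{L:step}, this is a scheme. Let $(a_j)$ be the sequence given by Lemma \ref{L:nested}.

Given $x$ and $(\varepsilon_j)$, take $z\in I_0$ as in that lemma. Since $D^2G(z)=0$, there is $k>0$ with $|Q_h(z)|<c$ for all $h\in(0,2^{-k})$. Then $z$ lies in no $k$-good interval, and so $|x-a_j|<\varepsilon_j$ for some $j$. Thus $(a_j)$ almost-enumerates $\R$.

\smallskip
(v) $\Rightarrow$ (i). Put $I_0=[p,q]$ and find $c>0$ with $|f(q)-f(p)|>c(q-p)$. Call $[u,v]$ $k$-good if $v-u\le2^{-k}|I_0|$ and $|f(v)-f(u)|>c(v-u)$. One of the halves of a $k$-good interval is $(k+1)$-good, so this is a scheme. For any real $z$, we have $|f(y)-f(z)|\le c|y-z|$ for all $y$ near $z$. So there is $k$ such that $z$ lies in no $k$-good interval. Conclude as before.
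\end{proof}

\begin{corollary}\label{C:main}
Each of the following is equivalent to {\upshape (U3)}.
\begin{enumerate}[\upshape (i)]
\item Cantor's Uniqueness Theorem.
\item The Cantor--Schwarz Lemma: if $G$ is uniformly continuous on every interval and $D^2G=0$ throughout an open interval $N$, then $G$ is affine on $N$.
\item Every function on $\R$ with derivative $0$ at each point is constant.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the negations of (iii), (iv) and (v) in Theorem \ref{T:main}. For the second, note that a continuous function is affine on $N$ if and only if $Q_h(y)=0$ for every interval $[y-h,y+h]\subseteq N$. For the third, note that a function continuous at each point is constant if it is constant on the rationals.
\end{proof}

\section{Under (U3), every full open set guarantees uniqueness}

Cantor's theorem on reducible sets \cite{cantor72} costs no more than his first one. We follow the reasoning of \cite[Section 6]{veldman}, but avoid selecting sequences of extensions.

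For open $O\subseteq\R$, Veldman's \emph{co-derivative} $O^+$ is the union of all open intervals $N$ that contain a point $y$ such that every point of $N$ apart from $y$ is in $O$. Call $O$ \emph{full} if $\R$ is the only open set $W$ with $O\subseteq W$ and $W^+\subseteq W$.

If $O\subseteq(-\pi,\pi)$ is eventually full in the sense of \cite{veldman}, then $O+2\pi\mathbb Z$ is full. Indeed, an open $W\supseteq O+2\pi\mathbb Z$ with $W^+\subseteq W$ contains every iterated co-derivative of $O$, by induction. So it contains $(-\pi,\pi)$, and likewise its translates by $2\pi\mathbb Z$. Hence $W^+=\R$.

\begin{lemma}\label{L:full}
Every full set is inhabited, and the intersection of two full sets is full.
\end{lemma}

\begin{proof}
Let $O$ be full. The open set $W=\{x\in\R\mid O\text{ is inhabited}\}$ contains $O$ and $W^+$. So $W=\R$, and $O$ is inhabited.

Let $O'$ be full too, and let $W\supseteq O\cap O'$ be open with $W^+\subseteq W$. Let $W_1$ be the largest open set with $W_1\cap O'\subseteq W$. Then $O\subseteq W_1$. Suppose $x\in W_1^+\cap O'$, with witnesses $N$ and $y$. Take an open interval $N'\subseteq N\cap O'$ around $x$. Either $y\in N'$, and then $x\in W^+$, or $y\apart x$, and then $x\in W_1\cap O'$. In both cases $x\in W$. This shows that $W_1^+\subseteq W_1$. So $W_1=\R$, hence $O'\subseteq W$, and hence $W=\R$.
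\end{proof}

\begin{theorem}
{\upshape (U3)} holds if and only if every full open set guarantees uniqueness.
\end{theorem}

\begin{proof}
One direction follows from Corollary \ref{C:main}, since $\R$ is full. Assume (U3), and let $S$ converge to $0$ on a full set $O$.

First suppose that $S$ is a pseudofunction. Let $W$ be the set of points near which $G$ is affine. By Lemma \ref{L:riemann}(i) and the Cantor--Schwarz Lemma, $O\subseteq W$. Let $N$ and $y$ witness that a point is in $W^+$. By the Cantor--Schwarz Lemma, $G$ is affine on each of the two parts of $N$ on either side of $y$. The difference of the two slopes equals $hQ_h(y)$ for small $h$, so it is $0$ by Lemma \ref{L:riemann}(ii). By continuity, $G$ is affine on $N$. Thus $W^+\subseteq W$, and $W=\R$. One more application of the Cantor--Schwarz Lemma shows that no interval is $c$-bent for any $c>0$. By Lemma \ref{L:riemann}(iii), $S$ is trivial.

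Now let $S$ be arbitrary, and let $x_0\in O$. The pseudofunction $S^{x_0}$ converges to $0$ on $(O-x_0)\cap(x_0-O)$, which is full by Lemma \ref{L:full}. So $S^{x_0}$ is trivial. Thus every $A_n$ vanishes on the inhabited open set $O$, and $S$ is trivial.
\end{proof}

\section{The theorems of Young and Bary are equivalent to (U2)}

\subsection{Closed sets of uniqueness} A \emph{test function} is a real $2\pi$-periodic Lipschitz function. Integrals in this Section are over a period.

If $\theta$ is a test function, Bessel's inequality, applied to $\theta(x+s)-\theta(x-s)$, gives the usual estimate $\sum_{2^k\le|n|<2^{k+1}}|\widehat\theta(n)|=O(2^{-k/2})$. So the Fourier series of $\theta$ converges absolutely. For a pseudofunction $S$, put
$$\langle S,\theta\rangle=\sum_nc_n\int\theta(x)e^{inx}dx,\qquad\|S\|=2\pi\sup_n|c_n| .$$
Let $\theta S$ be the series with coefficients $\sum_l\widehat\theta(l)c_{n-l}$. It is a pseudofunction, and $\langle\theta S,\psi\rangle=\langle S,\theta\psi\rangle$. The pseudofunctions are complete in the norm $\|\cdot\|$, and each functional $\langle\,\cdot\,,\psi\rangle$ is bounded. If $\|S\|>t\ge0$, then $\langle S,\psi\rangle>t$ for a suitable $\psi(x)=\cos(nx+\alpha)$.

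Let $E$ be a closed, $2\pi$-periodic set that is located, so that the distance $d_E(x)$ from $x$ to $E$ always exists. We say that $x$ is \emph{off} $E$ if $d_E(x)>0$. Define an increasing sequence of test functions by $\chi_0=0$ and $\chi_j=\min(1,\max(0,2^jd_E-1))$ for $j>0$. We call $E$ \emph{thin} if:
\begin{enumerate}[\upshape (T1)]
\item $\int\chi_j\to2\pi$;
\item for every nontrivial pseudofunction $T$, there are a test function $\psi$ and $\eta>0$ such that $\langle T,\psi\rangle\apart0$, and $\psi(x)=0$ whenever $d_E(x)<\eta$.
\end{enumerate}
These conditions say positively that $E$ is null and supports no pseudofunction. Classically, they characterize the nonempty closed sets of uniqueness \cite[Chapters I and II]{kl}. They are preserved by translation and reflection.

Rajchman's argument supplies examples. Let $\varphi$ be a test function with mean $1$, let $y$ be real, and let $N_m$ be integers tending to infinity. Suppose that each $\varphi_m(x)=\varphi(N_m(x-y))$ vanishes within some positive distance of $E$. If $T$ has coefficients $c_n$, the $n$-th coefficient of $\varphi_mT$ is $\sum_l\widehat\varphi(l)e^{-ilN_my}c_{n-lN_m}$, which tends to $c_n$. So if $T$ is nontrivial, then so is some $\varphi_mT$, and (T2) follows. This applies to $y+2\pi\mathbb Z$, with $N_m=m$. It also applies to $2\pi(C+\mathbb Z)$, where $C$ is the ternary set, with $y=0$ and $N_m=3^m$. Both sets clearly satisfy (T1), so they are thin.

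\emph{Young's theorem} \cite{young,bernstein} says that, for every sequence of reals, the set of reals avoiding it guarantees uniqueness. \emph{Bary's theorem} \cite{bary} says that, for every sequence of thin sets, the set of reals off all of them guarantees uniqueness.

\subsection{A bent interval can be moved off a thin set} The classical proof of Bary's theorem distinguishes cases according to where the partial sums are bounded. The next lemma replaces that distinction.

\begin{lemma}\label{L:bary}
Let $S$ be a pseudofunction, let $E$ be thin, and let $I$ be $c$-bent. Then $I$ contains a $c$-bent interval $J$ with $\inf_Jd_E>0$.
\end{lemma}

\begin{proof}
Write $\mathsf V$ for the conclusion. By Lemma \ref{L:step}, the interior of $I$ contains a $c$-bent interval $I'=[y_0-h_0,y_0+h_0]$ of length less than $1$. We integrate over $[y_0-\pi,y_0+\pi]$. Let $\theta$ be the test function that equals $\max(0,1-|x-y_0|/h_0)$ there. By \eqref{E:Q}, $\langle S,\theta\rangle=h_0Q_{h_0}(y_0)$, while $\int\theta=h_0$. So
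$$\kappa=|\langle S,\theta\rangle|-c\int\theta>0 .$$

We first observe:
\begin{equation}\label{E:witness}
\text{if $u$ is a test function, $|u|\le\theta\chi_j$ and $|\langle S,u\rangle|>c\textstyle\int|u|$, then $\mathsf V$.}
\end{equation}
Indeed, $\int uQ_h\to\langle S,u\rangle$ as $h\to0$, by \eqref{E:Q}. For every small rational $h>0$, we thus have $\int|u|(|Q_h|-c)>0$. So there is a rational $y$ with $|u(y)|>0$ and $|Q_h(y)|>c$. Then $y\in I'$ and $d_E(y)>2^{-j}$. If $h$ is less than $2^{-j-1}$ and less than the distance from $I'$ to the ends of $I$, then $J=[y-h,y+h]$ is as required.

Now put
$$u_j=\theta(\chi_{j+1}-\chi_j),\qquad\beta_j=2^{-j}+c\int u_j,\qquad\lambda_j=\frac{\beta_j}{\max(\beta_j,\|u_jS\|)} .$$
The $u_j$ are nonnegative, and $\sum\beta_j$ converges by (T1). As $\|\lambda_ju_jS\|\le\beta_j$, we obtain a pseudofunction
$$T=\theta S-\sum_j\lambda_ju_jS .$$
For each $j$, either $\|u_jS\|<\beta_j$ or $\|u_jS\|>c\int u_j$. In the second case, \eqref{E:witness} applies to $u_j$ times a suitable cosine. Hence, for each $j$,
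\begin{equation}\label{E:lambda}
\lambda_j=1\quad\text{or}\quad\mathsf V .
\end{equation}

Find $n$ with $\sum_{j\ge n}\beta_j<\kappa/2$. By \eqref{E:witness} and \eqref{E:lambda}, either $\mathsf V$ holds and we are done, or both $|\langle S,\theta\chi_n\rangle|<c\int\theta+\kappa/2$ and $\lambda_j=1$ for all $j<n$. Then
$$|\langle T,1\rangle|\ge|\langle S,\theta\rangle|-|\langle S,\theta\chi_n\rangle|-\sum_{j\ge n}\beta_j>0 .$$
So $T$ is nontrivial. Take $\psi$ as in (T2). There is $n'$ such that $\chi_j\psi=\psi$ for all $j\ge n'$. Then $u_j\psi=0$ for $j\ge n'$, and $\sum_{j<n'}u_j\psi=\theta\psi$. Therefore
$$\langle T,\psi\rangle=\sum_{j<n'}(1-\lambda_j)\langle S,u_j\psi\rangle .$$
This number is apart from $0$, so some $\lambda_j$ is apart from $1$. By \eqref{E:lambda}, $\mathsf V$ holds.
\end{proof}

\begin{lemma}\label{L:point}
Let $S$ be a nontrivial pseudofunction, and let $E_0,E_1,\dots$ be thin. There are $c>0$ and a sequence $(a_j)$ with the following property. If some real avoids $(a_j)$, then there is $z$, off every $E_k$, such that $|S_m(z)|>c$ for arbitrarily large $m$.
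\end{lemma}

\begin{proof}
By Lemma \ref{L:riemann}(iii), find $c>0$ and a $4c$-bent interval $I_0$. Call $J$ $0$-good if it is $4c$-bent. Call it $(k+1)$-good if, in addition, $\inf_Jd_{E_k}>0$ and $\inf_J|Q_h|>4c$ for some rational $h\in(0,2^{-k})$. Lemma \ref{L:bary}, followed by Lemma \ref{L:step}, shows that this is a scheme. Apply Corollary \ref{C:nested} and then Lemma \ref{L:riemann}(i).
\end{proof}

\subsection{The two equivalences}

\begin{theorem}\label{T:positive}
The following statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item {\upshape (U1)}.
\item For every nontrivial pseudofunction $S$ and every sequence of thin sets, there are $c>0$ and a real $z$, off all these sets, such that $|S_m(z)|>c$ for arbitrarily large $m$.
\item For every nontrivial pseudofunction $S$, there are $c>0$ and a real $z$ such that $|S_m(z)|>c$ for arbitrarily large $m$.
\end{enumerate}
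\end{theorem}

\begin{proof}
By Lemma \ref{L:point}, (i) implies (ii), and (ii) clearly implies (iii). Assume (iii), and let $(a_j)$ be given. Take $S$ from Lemma \ref{L:series} and $z$ from (iii). Then $|z-a_j|\ge\rho_j$ for every $j$, so $z$ avoids $(a_j)$.
\end{proof}

\begin{theorem}\label{T:young}
{\upshape (U2)}, Bary's theorem and Young's theorem are equivalent.
\end{theorem}

\begin{proof}
Assume (U2). Let $S$ converge to $0$ at every point that is off the thin sets $E_0,E_1,\dots$, and suppose that $S$ is nontrivial. We seek a contradiction. We may therefore assume, for each of finitely many sequences in turn, that some real avoids it.

Find $n$ and an interval $I_0$ with $\inf_{I_0}|A_n|>0$. Call every interval $0$-good, and call $J$ $(k+1)$-good if $\inf_Jd_{E_k}>0$. By (T1), every interval contains a point off $E_k$, so this is a scheme. Corollary \ref{C:nested} gives $x_0\in I_0$ off every $E_k$. Then $S^{x_0}$ is a nontrivial pseudofunction. By \eqref{E:kron}, it converges to $0$ at every point that is off all the thin sets $E_k-x_0$ and $x_0-E_k$. This contradicts Lemma \ref{L:point}. So $S$ is trivial, and Bary's theorem holds.

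Bary's theorem implies Young's, because a point off all the sets $a_k+2\pi\mathbb Z$ avoids $(a_k)$.

Finally, assume Young's theorem, and suppose that no real avoids $(a_k)$. Then the empty set guarantees uniqueness, which is absurd.
\end{proof}

\section{Cantor's lemma on the coefficients}

Cantor's argument \cite{cantor70a} shows that every subsequence of $(r_n)$ has small terms. Veldman \cite[Section 10]{veldman} needs the Continuity Principle to obtain $r_n\to0$. The way around this is to test the largest coefficient in every block. Two points are then enough.

\begin{theorem}\label{T:cl}
Assume {\upshape (U1)}. Let $p<q$ and $y_0,y_1,\dots$ be reals. If $A_n(x)\to0$ for every $x\in(p,q)$ that avoids $(y_l)$, then $r_n\to0$.
\end{theorem}

\begin{proof}
Let $B_k$ be the set of $n$ with $10^k\le n<10^{k+1}$, and put $M_k=\max_{n\in B_k}r_n$. Fix $i$ with $8\cdot10^{-i}<q-p$, and put $k_l=i+2l$. We prove that $M_{k_l}\to0$. The same argument applies with $i+1$ in place of $i$, and the theorem follows.

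Call $J$ $0$-good if $|J|=8\cdot10^{-i}$, and take such an interval $I_0\subseteq(p,q)$. Call $J$ $(l+1)$-good if $|J|=8\cdot10^{-k_{l+1}}$, the distance from $y_l$ to $J$ is positive, and
\begin{equation}\label{E:block}
\inf_{x\in J}\ \max_{n\in B_{k_l}}|A_n(x)|>\tfrac14M_{k_l}-2^{-l}.
\end{equation}

To see that this is a scheme, let $I$ be $l$-good and write $k=k_l$. Either $M_k<2^{-l}$ or $M_k>0$. In the first case, \eqref{E:block} holds for every $J$, and we put $L=I$. In the second case, find $n\in B_k$ with $r_n>M_k/2$, and write $A_n(x)=r_n\cos(nx+\alpha)$. As $|I|>2\pi/n$, there is a segment $L\subseteq I$ of length $2\pi/(3n)$ on which $|A_n|\ge r_n/2$. In both cases, \eqref{E:block} holds for every $J\subseteq L$, and $L$ is longer than $20\cdot10^{-k-2}$. So $L$ contains two disjoint intervals of length $8\cdot10^{-k-2}$. One of them is at a positive distance from $y_l$, and it is $(l+1)$-good.

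Corollary \ref{C:nested} gives $z\in(p,q)$ that avoids $(y_l)$ and satisfies
$$M_{k_l}<4\max_{n\in B_{k_l}}|A_n(z)|+2^{2-l}\qquad\text{for all }l.$$
By hypothesis, the right side tends to $0$.
\end{proof}

So Lemmas 10.1(i) and 10.2(i) of \cite{veldman} hold in Bishop's mathematics. Some form of uncountability is nevertheless needed.

\begin{theorem}\label{T:clfail}
If a sequence $(\mu_j)$ enumerates $\R$, then there are reals $\beta_n$, infinitely many of them greater than $\frac12$, such that $\beta_n\sin nx\to0$ for every real $x$.
\end{theorem}

\begin{proof}
Put $P_k=2^{k+3}$, $N_0=1$ and $N_{k+1}=N_kP_k^{k+1}+1$. For $N_k\le n<N_{k+1}$, define
$$D_n=\max_{j\le k}|\sin n\mu_j|,\qquad\beta_n=\max(0,1-2^{k-1}D_n).$$
Then $\beta_nD_n\le2^{1-k}$, so $\beta_n\sin n\mu_j\to0$ for every $j$.

Given $k$, approximate the numbers $N_k\mu_j/\pi$, $j\le k$, by rationals to within $P_k^{-k-2}$. Dirichlet's pigeonhole argument gives an integer $m$ with $1\le m\le P_k^{k+1}$ such that each $mN_k\mu_j/\pi$ is within $2/P_k$ of an integer. For $n=mN_k$, we have $D_n\le2\pi/P_k<2^{-k}$, and so $\beta_n>\frac12$.
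\end{proof}

\section{Three models}

In this Section we reason classically, in ZFC. Every complete Heyting algebra $H$ gives a Heyting-valued model of IZF \cite{grayson} and a topos of sheaves. In either, a Dedekind real $x$ over $U\in H$ is given by elements $\tv{q<x}$ and $\tv{x<q}$ below $U$, for $q\in\mathbb Q$, that satisfy the axioms of a cut. If $H$ is the algebra of open sets of a space, these reals are the continuous real functions on $U$ \cite{fh}.

\subsection{A model in which Cantor's theorem is false} Let $X=[0,1]^{\mathbb N}$ be the Hilbert cube. Call a subset of $X$ \emph{small} if it is a countable union of subspaces of dimension at most $0$. The small sets form a $\sigma$-ideal. By a theorem of W.~Hurewicz, $X$ is not small \cite[Chapter IV]{hw}. Every nonempty open subset of $X$ contains a copy of $X$, so it is not small either.

Identify two open sets if their symmetric difference is small. This identification respects finite intersections. It also respects arbitrary unions, since every union of open subsets of $X$ is the union of a countable subfamily. So the quotient $H$ is a nontrivial complete Heyting algebra.

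\begin{theorem}\label{T:model}
In the model over $H$, some sequence almost-enumerates $\R$, and no sequence enumerates $\R$. Hence {\upshape (U4)} holds there, while a nontrivial trigonometric series converges to $0$ at every real.
\end{theorem}

\begin{proof}
Let $x$ be a real over an open set $U$. Choose open representatives of the elements $\tv{q<x}$ and $\tv{x<q}$. The axioms of a cut are countably many relations between finite intersections and countable unions of these sets, and each holds up to a small set. So there is a small set $Z$ such that the representatives define an ordinary cut $x(s)$ at every $s\in U\setminus Z$. The function $s\mapsto x(s)$ is continuous on $U\setminus Z$. For the same reason, arithmetic operations and strict inequalities are computed pointwise, up to small sets.

Let $(a_j)$ list the reals given by the functions $s\mapsto q$ and $s\mapsto s_i+q$ on $X$, for $q\in\mathbb Q$ and $i\in\mathbb N$. Let $x$ and positive $\varepsilon_j$ be reals over $U$. Take one small set $Z$ outside which all of them are continuous functions and the $\varepsilon_j$ are positive. Put
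$$D=\{s\in U\setminus Z\mid x(s)\ne a_j(s)\text{ for all }j\}.$$
The map
$$s\longmapsto\bigl(x(s),\ x(s)-s_0,\ x(s)-s_1,\ \dots\bigr)$$
sends $D$ continuously into the space of sequences of irrationals. It has the continuous left inverse $(t,t_0,t_1,\dots)\mapsto(t-t_0,t-t_1,\dots)$, so it is an embedding. The space of sequences of irrationals has dimension $0$. Hence $D$ is small.

Every $s\in U\setminus(Z\cup D)$ satisfies $|x(s)-a_j(s)|=0<\varepsilon_j(s)$ for some $j$. Therefore $\bigvee_j\tv{|x-a_j|<\varepsilon_j}=U$ in $H$. Thus $(a_j)$ almost-enumerates $\R$ in the model, and Theorem \ref{T:main} supplies the series.

Now suppose that a sequence $(f_j)$ enumerates $\R$ over some nonzero $U$. For each ordinary real $t$, viewed as a constant function, some $\tv{f_j=t}$ is nonzero. So there is a single $j$ for which this happens for uncountably many $t$. For distinct $t$, these elements have meet zero. Their open representatives then have small, and hence empty, intersections. But $X$ has no uncountable family of disjoint nonempty open sets.
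\end{proof}

\subsection{Two spatial models} The failure of (U1) over the real line is known. We recall it as an observation of G.~Rosolini and B.~Spitters.

\begin{theorem}
Over the real line, {\upshape (U3)} holds and {\upshape (U2)} fails. Over the plane set
$$Y=(\mathbb R\times\{0\})\cup\{(k/n,1/n)\mid k\in\mathbb Z,\ n\ge1\},$$
{\upshape (U2)} holds and {\upshape (U1)} does not.
\end{theorem}

\begin{proof}
Over any space, let $(a_j)$ be a sequence of reals defined near a point $s$. Some constant $x$ lies outside all the open intervals with centres $a_j(s)$ and radii $2^{-j-2}$. So statement (ii) of Theorem \ref{T:main} holds on no nonempty open set, and (U3) holds.

Over the line, let $(a_j)$ list the functions $s\mapsto q$ and $s\mapsto s+q$, for $q\in\mathbb Q$. If a continuous $x$ avoided them on an open interval, both $x(s)$ and $x(s)-s$ would take only irrational values there. Both would be constant, which is impossible. So (U2) fails.

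The same functions of the first coordinate show that (U1) does not hold near any point of $\mathbb R\times\{0\}$ in $Y$. On the other hand, any sequence defined at an isolated point of $Y$ is avoided there. The isolated points are dense, so (U2) holds.
\end{proof}

This completes the proof of Theorem \ref{T:intro}.

\section{Some comments}

Our results explain the part played by compactness in \cite{veldman}. The unrestricted Heine--Borel Theorem implies (U3), because finitely many of the intervals in Theorem \ref{T:main}(ii) cannot cover $[0,2]$. It is more than the Uniqueness Theorem needs. Its restriction to countable covers by intervals with rational endpoints, on the other hand, is not enough. That restriction holds in the topos of \cite{bh}, where $\R$ is enumerable, and so Theorem \ref{T:main} refutes the Uniqueness Theorem there.

We have not determined the exact strength of Cantor's lemma on the coefficients. By Theorems \ref{T:cl} and \ref{T:clfail}, it follows from (U1) and implies (U4).

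Finally, the passage from reducible sets to arbitrary countable sets came only with Bernstein and Young, more than thirty years after Cantor's work. Constructively, it is a real step: it is the passage from (U3) to (U2). Bary's further passage to countable unions of closed sets of uniqueness needs no new assumption.

\end{document}
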